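\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eF}{\textsf{eFrege}\xspace}
\newcommand{\eFred}{\textsf{eFrege}+$\forall$\textsf{red}\xspace}
\newcommand{\mres}{\textsf{M-Res}\xspace}
\newcommand{\irc}{\textsf{IR-calc}\xspace}
\newcommand{\irm}{\textsf{IRM-calc}\xspace}
\newcommand{\lqu}{\textsf{LQU}$^+$\textsf{-Res}\xspace}
\newcommand{\ldq}{\textsf{LD-Q-Res}\xspace}
\newcommand{\expres}{$\forall$\textsf{Exp+Res}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\fits}{\sqsubseteq}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\inst}{inst}
\DeclareMathOperator{\mux}{mux}
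\DeclareMathOperator{\Dev}{Dev}
\DeclareMathOperator{\Hit}{Hit}
\DeclareMathOperator{\Fill}{Fill}

\title{Uniform Certification in QBF: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chew and Slivovsky showed that extended QBF Frege p-simulates Merge Resolution, IRM-Calculus and LQU$^+$-Resolution, and hence also IR-Calculus and Long-Distance Q-Resolution. We give a short, self-contained proof of all these simulations.

For LQU$^+$-Resolution we dispense with local policies. A merged literal is read as the exclusive or of its variable with a circuit, and the refutation is then copied line by line. For IRM-Calculus we keep policies, but one lemma about instantiation reduces the resolution step to finding the first false entry in a list of tests.
\end{abstract}

\section{Introduction}

Deciding the truth of a Quantified Boolean Formula (QBF) is \textsf{PSPACE}-complete~\cite{SM73}, and solvers approach the task in very different ways. Clause learning is modelled by Q-resolution~\cite{KKF95} and its long-distance extensions \ldq~\cite{BJ12} and \lqu~\cite{BWJ14}. Expansion is modelled by \expres~\cite{JM15} and its extensions \irc and \irm~\cite{BCJ19}. Merge Resolution (\mres)~\cite{BBM21} stores strategies in its lines. A common format for checking the answers of solvers has to accommodate all of these calculi.

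Chew and Slivovsky~\cite{CS24} proved that extended QBF Frege (\eFred)~\cite{BBCP20} does so: \emph{it p-simulates \mres, \irm and \lqu}, and therefore every calculus just named. In this work we give a simpler proof of their theorem.

The original proof rests on local strategy extraction, as developed by Suda and Gleiss~\cite{SG18} and Schlaipfer et al.~\cite{SSWZ20}. Each line receives a \emph{policy}, a strategy that may decline to set a variable. At a resolution step two policies are combined by means of auxiliary difference and equivalence variables. The combination is verified by cases, according to the position of a variable, its annotation in the pivots and its annotation in a side literal. Carrying this out for \irc, \irm and \lqu takes more than twenty lemmas and an appendix. Later work has different targets. Chew~\cite{Che25} formalises round-based strategy extraction to simulate long-distance resolution with a dependency scheme. Chew and Peitl~\cite{CP25} simulate \irc in a system with a stronger extension rule.

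Our proof has four lemmas. The saving comes from two changes.
\begin{itemize}
\item \emph{\lqu needs no policies.} We translate a merged literal $u^*$ as $u\oplus f$, for a circuit $f$ over variables left of $u$. Long-distance resolution then becomes the step that already simulates \mres, and reduction of $u^*$ becomes reduction in \eFred. The existential literals are left untouched, so there is nothing to verify about them.
\item \emph{For \irm, the side literals can be dealt with once.} We isolate a relation between two policies, ``$r$ fills the gaps of $p$ according to $\sigma$'', which carries the invariant from any clause to its instantiation by $\sigma$. It covers the instantiation rule and both halves of the resolution rule. To define the policy of a resolvent, we list the conditions under which the two pivots hold and follow the premise that owns the first false one.
\end{itemize}

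Several ingredients are borrowed. The use of reduction to discharge a strategy (Lemma~\ref{lem:red}) comes from Beyersdorff et al.~\cite{BBCP20}; see also~\cite{Che21}. Our invariants for \mres and \irm are, up to small changes, those of~\cite{CS24}. The idea of following the policy that first departs from the pivot annotation is found in~\cite{SG18,SSWZ20,CS24}. The circuits we attach to merged literals are essentially the phase functions that Balabanov et al.~\cite{BJJW15} introduced to extract countermodels. In a related vein, Peitl et al.~\cite{PSS18} validate extracted strategies by propositional proofs, and Kiesl et al.~\cite{KHS17} simulate \ldq in \textsf{QRAT}. Our contribution is the direct simulation of \lqu and the new verification for \irm. None of these earlier results is assumed in our proofs.

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:mres}, \ref{sec:irm} and~\ref{sec:lqu} treat \mres, \irm and \lqu in turn.

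\section{Preliminaries}\label{sec:prelim}

\subsection{Quantified Boolean Formulas}

We consider closed prenex QBFs $\Pi\phi$ whose matrix $\phi$ is a set of clauses. As usual, no clause of $\phi$ contains both a variable and its negation. The prefix $\Pi$ orders the variables linearly, and we write $y<z$ when $y$ is left of $z$. A literal has the position of its variable. The universal variables are $u_1<\dots<u_n$. The truth values are $0$ and $1$, and the empty disjunction is $0$.

\subsection{QBF Proof Systems}

\subsubsection{Proof Complexity}

A system $P$ \emph{p-simulates} a system $Q$ if $Q$-refutations can be converted in polynomial time into $P$-refutations of the same formula~\cite{CR79}. We call a derivation \emph{short} if it can be constructed in time polynomial in the size of the given QBF and refutation.

\subsubsection{Extended Frege with Reduction}

An \eFred refutation~\cite{BBCP20} of $\Pi\phi$ is a sequence of propositional formulas ending in $0$. Each is a clause of $\phi$, follows from earlier lines by a rule of a fixed Frege system, or is obtained in one of the following ways.
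\begin{itemize}
\item \emph{Extension:} introduce $v\leftrightarrow F$ for a fresh variable $v$. It is quantified existentially, directly after the rightmost variable of $F$ (at the front if $F$ has no variables).
\item \emph{Reduction:} from $F$ infer $F[0/u]$ or $F[1/u]$, where $u$ is universal and no variable of $F$ is right of $u$.
\end{itemize}
The system without reduction is \eF. A \emph{circuit left of $u$} is a constant or an extension variable left of $u$. Any formula whose variables are all left of $u$ can be abbreviated by such a circuit. When we translate a step of a refutation, the circuits built for its premises are treated as atoms and never unfolded. The costs of the steps therefore just add up.

We use two standard properties of Frege systems without further mention (see, e.g.,~\cite{Kra95}). First, substitution instances of a fixed tautology have short proofs, so a claim about a bounded number of bits may be checked by truth table. Second, at polynomial cost one can rearrange and weaken long disjunctions and conjunctions, rewrite them term by term, argue under a hypothesis, and argue by cases over a derived disjunction.

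\subsection{QBF Strategies}

In the evaluation game the variables are assigned in prefix order, and the universal player tries to falsify $\phi$. A \emph{partial strategy} $f$ consists of a set $\dom f$ of universal variables and, for each $u\in\dom f$, a circuit $f_u$ left of $u$. The formula
\[
\Dev(f):=\bigvee_{u\in\dom f}(u\oplus f_u)
\]
says that the play deviates from $f$. We use reduction only through the next lemma.

\begin{lem}\label{lem:red}
Let $f$ be a partial strategy, and let $D$ be a formula whose variables are left of every $u\in\dom f$. Then $D$ has a short \eFred derivation from $D\vee\Dev(f)$.
\end{lem}

\begin{proof}
Let $u$ be rightmost in $\dom f$, and write the line as $D'\vee(u\oplus f_u)$. The circuit $f_u$ and all variables of $D'$ are left of $u$. Reduction gives $D'\vee(0\oplus f_u)$ and $D'\vee(1\oplus f_u)$, which together imply $D'$. Repeat until only $D$ remains.
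\end{proof}

\section{Extended QBF Frege p-simulates \mres}\label{sec:mres}

\subsection{Merge Resolution}

A \emph{merge map} for $u$ is a rooted branching program with numbered nodes. Its leaves are labelled $0$, $1$ or $*$. Each inner node is labelled by an existential variable left of $u$ and has a $0$-child and a $1$-child. A map is \emph{trivial} if it is a single leaf labelled $*$. Two maps are \emph{isomorphic} if they differ only in the numbering. They are \emph{consistent} if nodes with the same number have the same label and children.

A line of \mres~\cite{BBM21} consists of an existential clause and a merge map $M^u$ for every universal $u$. A refutation ends with the empty clause, and there are two rules.

\step{Axiom.} For $A\in\phi$, take the existential part of $A$. Let $M^u$ be a single leaf, labelled $0$ if $u\in A$, $1$ if $\neg u\in A$, and $*$ otherwise.

\step{Resolution.} From $C_1\vee x$ with maps $M_1^u$ and $C_2\vee\neg x$ with maps $M_2^u$, derive $C_1\vee C_2$. Each new map $M^u$ is obtained by one of two operations.
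\begin{itemize}
\item \emph{Select:} $M^u$ is one of $M_1^u,M_2^u$, and the other is trivial or isomorphic to it.
\item \emph{Merge:} $x<u$, the two maps are consistent, and $M^u$ is their union with a new root labelled $x$. Its $0$-child is the root of $M_1^u$ and its $1$-child is the root of $M_2^u$.
\end{itemize}

\subsection{Simulation of Merge Resolution}

Write $\mux(x,a,b)$ for $(\neg x\wedge a)\vee(x\wedge b)$. We state the resolution step for an arbitrary pivot variable, existential or universal, so that Section~\ref{sec:lqu} can reuse it.

\begin{defi}
Let $f,g,h$ be partial strategies. We call $h$ a \emph{join} of $f$ and $g$ on $x$ if one of the following holds for each $u\in\dom f\cup\dom g$:
\begin{itemize}
\item[(a)] $h_u$ is the same circuit as each of $f_u,g_u$ that is defined;
\item[(b)] $x<u$ and $h_u$ abbreviates $\mux(x,f_u,g_u)$, where an undefined argument is read as $0$.
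\end{itemize}
\end{defi}

\begin{lem}\label{lem:join}
If $h$ is a join of $f$ and $g$ on $x$, then $C_1\vee C_2\vee\Dev(h)$ has a short \eF derivation from $C_1\vee x\vee\Dev(f)$ and $C_2\vee\neg x\vee\Dev(g)$.
\end{lem}

\begin{proof}
Assume $\neg x$. Then $h_u\leftrightarrow f_u$ for every $u\in\dom f$, so the first premise gives $C_1\vee\Dev(h)$. Assuming $x$, the second premise gives $C_2\vee\Dev(h)$ in the same way.
\end{proof}

\begin{thm}\label{thm:mres}
\eFred p-simulates \mres.
\end{thm}

\begin{proof}
We name the nodes of all merge maps, from the leaves upwards. A leaf is named by its label, with $*$ read as $0$. An inner node with label $x$ and children named $a,b$ is named by an extension variable for $\mux(x,a,b)$. Only one variable is introduced for each triple $(x,a,b)$, so the roots of isomorphic maps get the same name.

For a line with clause $C$, let $f_u$ be the name of the root of $M^u$, and leave $f_u$ undefined if $M^u$ is trivial. Then $f$ is a partial strategy. We derive $C\vee\Dev(f)$ for each line in turn.

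\step{Axiom.} The formula is a clause of $\phi$, with universal literals $u$ and $\neg u$ written as $u\oplus0$ and $u\oplus1$.

\step{Resolution.} The new strategy is a join of the old ones, since Select yields case~(a) and Merge yields case~(b). Apply Lemma~\ref{lem:join}.

\step{Contradiction.} The last line gives $\Dev(f)$, and Lemma~\ref{lem:red} derives $0$.
\end{proof}

\section{Extended QBF Frege p-simulates \irm}\label{sec:irm}

\subsection{Expansion-Based Resolution}

An \emph{annotation} is a word $\alpha\in\{0,1,*,\eps\}^n$, where $\alpha_i=\eps$ means that $u_i$ is unassigned. The \emph{domain} of $\alpha$ is the set of $u_i$ with $\alpha_i\neq\eps$. Lines of \irm~\cite{BCJ19} are sets of annotated existential literals $l^\alpha$. In $l^\alpha$, the entries of $\alpha$ at variables right of $l$ are discarded. \emph{Completion} is defined on symbols by
\[
a\circ b:=\begin{cases}b&\text{if }a=\eps,\\ a&\text{otherwise,}\end{cases}
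\]
and on words entry by entry. Put $\inst(\sigma,C):=\{l^{\alpha\circ\sigma}\mid l^\alpha\in C\}$. The rules are shown in Figure~\ref{fig:irm}. The system \irc is the special case with no merging and with $\xi$ and $\sigma$ empty in every resolution step.

\begin{figure}[ht]
\hrule\medskip
\noindent\textbf{Axiom.} For $A\in\phi$, derive $\{l^\tau\mid l\in A\text{ existential}\}$. Here $\tau_i$ is $0$ if $u_i\in A$, $1$ if $\neg u_i\in A$, and $\eps$ otherwise.

\smallskip
\noindent\textbf{Instantiation.} From $C$ derive $\inst(\sigma,C)$, where $\sigma$ contains no $*$.

\smallskip
\noindent\textbf{Merging.} From $C\vee l^\mu\vee l^\nu$, where $\mu$ and $\nu$ have the same domain, derive $C\vee l^\rho$. Here $\rho_i=\mu_i$ if $\mu_i=\nu_i$, and $\rho_i=*$ otherwise.

\smallskip
\noindent\textbf{Resolution.} Let $\tau,\xi,\sigma$ have pairwise disjoint domains left of $x$, and let $\tau$ contain no $*$.
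\[
\frac{x^{\tau\circ\xi}\vee C_1\qquad\qquad \neg x^{\tau\circ\sigma}\vee C_2}{\inst(\sigma,C_1)\cup\inst(\xi,C_2)}
\]
\hrule
\caption{The calculus \irm~\cite{BCJ19}.}\label{fig:irm}
\end{figure}

\subsection{Policies and the Simulation}

\subsubsection{Conversion}

A \emph{policy} $p$ gives each $u_i$ a value $p_i\in\{0,1,\eps\}$. This value is encoded by two circuits $s_i,v_i$ left of $u_i$: it is $\eps$ if $s_i=0$, and $v_i$ otherwise. A value $a\in\{0,1,\eps\}$ \emph{fits} a symbol $b\in\{0,1,*,\eps\}$, written $a\fits b$, if
\[
a=b,\qquad\text{or}\qquad b=*\ \text{ and }\ a\in\{0,1\}.
\]
Annotations are constants, so a statement such as $p_i\fits\alpha_i$ is a formula of bounded size in the encoding bits. For a policy $p$ and an annotated clause $C$ define
\begin{gather*}
\Dev(p):=\bigvee_{i=1}^n\bigl(s_i\wedge(u_i\oplus v_i)\bigr),\qquad
\Hit(p,l^\alpha):=l\wedge\bigwedge_{i:\,u_i<l}(p_i\fits\alpha_i),\\
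T(p,C):=\Dev(p)\vee\bigvee_{l^\alpha\in C}\Hit(p,l^\alpha).
\end{gather*}
Thus $T(p,C)$ says that if the play follows $p$, then $C$ has a true literal whose annotation $p$ fits.

\subsubsection{Filling the Gaps}

For policies $p,r$ and an annotation $\sigma$, which may contain $*$, let
\[
\Fill(p,\sigma,r):=\bigwedge_{i=1}^n\,(r_i\fits p_i\circ\sigma_i).
\]
This says that $r$ agrees with $p$ wherever $p$ is set, and fits $\sigma$ elsewhere. Let $\sigma^0$ be $\sigma$ with every $*$ replaced by $0$. The choice $r_i=p_i\circ\sigma^0_i$ always satisfies the $i$th conjunct.

\begin{lem}\label{lem:fill}
The formula $\Fill(p,\sigma,r)\wedge T(p,C)\rightarrow T(r,\inst(\sigma,C))$ has a short \eF proof.
\end{lem}

\begin{proof}
Fix $i$ and assume $r_i\fits p_i\circ\sigma_i$. If $p_i\neq\eps$ then $r_i=p_i$. So the $i$th disjunct of $\Dev(p)$ implies the $i$th disjunct of $\Dev(r)$.

Next, $p_i\fits\alpha_i$ implies $r_i\fits\alpha_i\circ\sigma_i$ for any symbol $\alpha_i$. Indeed, if $\alpha_i=\eps$, then $p_i=\eps$ and this is the assumption. If $\alpha_i\neq\eps$, then $p_i\neq\eps$, so $r_i=p_i\fits\alpha_i=\alpha_i\circ\sigma_i$.

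These are claims about a bounded number of bits. Applied term by term, they turn $\Dev(p)$ into $\Dev(r)$ and each $\Hit(p,l^\alpha)$ into $\Hit(r,l^{\alpha\circ\sigma})$.
\end{proof}

\subsubsection{The Policy of a Resolvent}

\begin{lem}\label{lem:res}
Consider a resolution step as in Figure~\ref{fig:irm}, and let $p,q$ be policies. There is a short \eF derivation that defines a policy $r$ and obtains
\[
T\bigl(r,\ \inst(\sigma,C_1)\cup\inst(\xi,C_2)\bigr)
\]
from $T(p,\,x^{\tau\circ\xi}\vee C_1)$ and $T(q,\,\neg x^{\tau\circ\sigma}\vee C_2)$.
\end{lem}

\begin{proof}
Let $u_1,\dots,u_m$ be the universal variables left of $x$. We interleave the conjuncts of the two pivots to form a list of \emph{tests}:
\begin{align*}
t_{2i-1}&:=(p_i\fits\tau_i\circ\xi_i), & t_{2i}&:=(q_i\fits\tau_i\circ\sigma_i) &&(1\le i\le m),\\
t_{2m+1}&:=x, & t_{2m+2}&:=\neg x.
\end{align*}
The odd tests make up $\Hit(p,x^{\tau\circ\xi})$ and the even tests make up $\Hit(q,\neg x^{\tau\circ\sigma})$. For $1\le k\le 2m+2$, let
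\[
F_k:=t_1\wedge\dots\wedge t_{k-1}\wedge\neg t_k
\]
say that $t_k$ is the first false test. The $F_k$ contradict one another. Their disjunction has a short proof: derive $F_1\vee\dots\vee F_k\vee(t_1\wedge\dots\wedge t_k)$ for successive $k$, and note that the last two tests cannot both hold.

\step{The policy.} For $1\le i\le n$ define
\[
r_i:=\begin{cases}
p_i\circ\sigma^0_i&\text{if $F_k$ holds for some odd $k\le 2i$,}\\
q_i\circ\xi^0_i&\text{if $F_k$ holds for some even $k\le 2i$,}\\
p_i\circ q_i&\text{otherwise.}
\end{cases}
\]
This definition mentions only the bits of $p_j,q_j$ for $j\le i$ and, when $i>m$, the variable $x$. All of these are left of $u_i$, so $r$ is a policy.

\step{The third case suits both premises.} For $i\le m$ we have
\begin{equation}\label{eq:both}
t_{2i-1}\wedge t_{2i}\ \rightarrow\ (p_i\circ q_i\fits p_i\circ\sigma_i)\wedge(p_i\circ q_i\fits q_i\circ\xi_i).
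\end{equation}
To check this, recall that at most one of $\tau_i,\xi_i,\sigma_i$ differs from $\eps$. If $\xi_i=\sigma_i=\eps$, the tests give $p_i=q_i=\tau_i$ because $\tau_i\ne *$, and both conclusions read $\tau_i\fits\tau_i$. If $\xi_i\ne\eps$, the tests give $p_i\fits\xi_i$ and $q_i=\eps$, and the conclusions read $p_i\fits p_i$ and $p_i\fits\xi_i$. The case $\sigma_i\neq\eps$ is symmetric. Since~\eqref{eq:both} involves only four bits, it has a short proof.

\step{The derivation.} We argue by cases over $\bigvee_kF_k$. Assume $F_k$ with $k$ odd. If $2i\ge k$, then $r_i=p_i\circ\sigma_i^0$. If $2i<k$, then $i\le m$, the tests $t_1,\dots,t_{2i}$ hold, and $r_i=p_i\circ q_i$, so~\eqref{eq:both} applies. Either way $r_i\fits p_i\circ\sigma_i$, and we have derived $\Fill(p,\sigma,r)$. The false test $t_k$ is a conjunct of $\Hit(p,x^{\tau\circ\xi})$, so the first premise gives $T(p,C_1)$. Lemma~\ref{lem:fill} now yields $T(r,\inst(\sigma,C_1))$.

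For even $k$, the same argument gives $\Fill(q,\xi,r)$ and $T(q,C_2)$, hence $T(r,\inst(\xi,C_2))$. In each of the $2m+2$ cases the required formula follows by weakening.
\end{proof}

\begin{thm}\label{thm:irm}
\eFred p-simulates \irm.
\end{thm}

\begin{proof}
For each line $C$ of the refutation we define a policy $p$ and derive $T(p,C)$.

\step{Axiom.} Take the constant policy $p=\tau$. Each universal literal of $A$ implies $\Dev(p)$, and each existential literal $l$ of $A$ implies $\Hit(p,l^\tau)$. So $T(p,C)$ follows from $A$.

\step{Instantiation.} If the premise has policy $p$, put $r_i:=p_i\circ\sigma_i$. Then $\Fill(p,\sigma,r)$ holds, and Lemma~\ref{lem:fill} applies.

\step{Merging.} Keep the policy. A value that fits $\mu_i$ or $\nu_i$ also fits $\rho_i$, so $\Hit(p,l^\mu)$ and $\Hit(p,l^\nu)$ each imply $\Hit(p,l^\rho)$.

\step{Resolution.} This is Lemma~\ref{lem:res}.

\step{Contradiction.} For the empty clause we have derived $\Dev(p)$. It implies $\bigvee_i(u_i\oplus v_i)$, where each $v_i$ is a circuit left of $u_i$. Lemma~\ref{lem:red} derives $0$.

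\smallskip
Each line adds at most $2n$ extension variables with definitions of size $O(n^2)$, and a derivation of size polynomial in $n$ and the clauses involved. The translation thus runs in polynomial time.
\end{proof}

Since \irc is a special case of \irm, and an axiom of \expres is an instantiated axiom of \irc, we obtain the following.

\begin{cor}
\eFred p-simulates \irc and \expres.
\end{cor}

\section{Extended QBF Frege p-simulates \lqu}\label{sec:lqu}

\subsection{Long-Distance Resolution}

Clauses of \lqu~\cite{BWJ14} may contain \emph{merged literals} $u^*$ for universal $u$. Each variable occurs in at most one literal of a clause. A variable \emph{clashes} in $C_1$ and $C_2$ if it occurs in both, other than as one and the same unmerged literal. Figure~\ref{fig:lqu} gives the rules, with short-distance resolution as the case in which nothing clashes. Its reduction rule includes the one in~\cite{CS24}, where universal literals of higher level also block reduction.

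\begin{figure}[ht]
\hrule\medskip
\noindent\textbf{Axiom.} Derive any clause of $\phi$.

\smallskip
\noindent\textbf{Reduction.} Delete a universal literal $u$, $\neg u$ or $u^*$ from a clause that has no existential variable right of $u$.

\smallskip
\noindent\textbf{Resolution.} The premises are $C_1\vee x$ and $C_2\vee\neg x$, with $x$ existential or universal. Every variable that clashes in $C_1$ and $C_2$ must be universal and right of $x$. The resolvent consists of $u^*$ for each clashing $u$, and of the literals of $C_1$ and $C_2$ on all other variables.
\medskip\hrule
\caption{The calculus \lqu~\cite{BWJ14}.}\label{fig:lqu}
\end{figure}

\subsection{Conversion and Simulation}

Let $C^\exists$ be the existential part of a clause $C$. A partial strategy $f$ \emph{represents} $C$ if $\dom f$ is the set of universal variables of $C$, $f_u$ is the constant $0$ whenever $u\in C$, and $f_u$ is the constant $1$ whenever $\neg u\in C$. For $u^*\in C$, any circuit left of $u$ is allowed. So $C^\exists\vee\Dev(f)$ is just $C$ with each $u^*$ replaced by $u\oplus f_u$.

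\begin{thm}\label{thm:lqu}
\eFred p-simulates \lqu.
\end{thm}

\begin{proof}
For each line $C$ we derive $C^\exists\vee\Dev(f)$ for some $f$ that represents $C$.

\step{Axiom.} There are no merged literals, so the formula is a rewriting of $C$.

\step{Reduction.} Suppose $u$ is reduced from $C$, and $f$ represents $C$. Let $f'$ be the restriction of $f$ to the variables left of $u$. All variables of $D:=C^\exists\vee\Dev(f')$ are left of $u$. Lemma~\ref{lem:red}, applied to the rest of $f$, derives $D$. By weakening, restore the disjuncts $w\oplus f_w$ for $w\in\dom f$ with $w>u$. The restriction of $f$ to $\dom f\setminus\{u\}$ represents the conclusion.

\step{Resolution.} If the pivot $x$ is universal, rewrite its disjuncts $x\oplus0$ and $x\oplus1$ as $x$ and $\neg x$. For either kind of pivot we now have
\[
C_1^\exists\vee x\vee\Dev(f)\qquad\text{and}\qquad C_2^\exists\vee\neg x\vee\Dev(g),
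\]
where $f$ represents $C_1$ and $g$ represents $C_2$. For clashing $u$, let $h_u$ abbreviate $\mux(x,f_u,g_u)$. This circuit is left of $u$, because the rule demands $x<u$. For any other $u\in\dom f\cup\dom g$, either only one of $f_u,g_u$ is defined or they are the same constant. Let $h_u$ be this circuit. Then $h$ is a join of $f$ and $g$ on $x$ and represents the resolvent, so Lemma~\ref{lem:join} applies.

\step{Contradiction.} The empty clause translates to $0$.

\smallskip
Each line adds at most $n$ extension variables and a short derivation.
\end{proof}

\begin{cor}
\eFred p-simulates \ldq, \textsf{QU-Res} and \textsf{Q-Res}, all of which are subsystems of \lqu.
\end{cor}

\begin{rem}
The refutations built in~\cite{CS24} use reduction only at the end, as do those of Sections~\ref{sec:mres} and~\ref{sec:irm}. The decision lists of~\cite{BJ12,BBCP20} give this form here too. List the inferences from $D_j\vee(u\oplus e_j)$ to $D_j$ that Lemma~\ref{lem:red} makes for the variable $u$, in order of appearance. Let the circuit $g_u$ compute $e_j$ for the least $j$ with $D_j$ false, and $0$ if there is none. It is left of $u$. Under the hypothesis $\neg\Dev(g)$, the $j$th inference is propositional: the earlier $D_i$ are already derived, so $\neg D_j$ would give $u=g_u=e_j$ and falsify the premise. Hence \eF derives $\Dev(g)$, and one application of Lemma~\ref{lem:red} completes the refutation.
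\end{rem}

\section{Conclusion}

Theorems~\ref{thm:mres}, \ref{thm:irm} and~\ref{thm:lqu} recover all simulations of~\cite{CS24}, together with their consequences for stronger systems such as \textsf{QRAT}~\cite{HSB17}. Merge Resolution and long-distance resolution need only a case distinction on the pivot. Expansion needs a case distinction on the first false test.

We have not treated dependency schemes. There a variable may be reduced even though an existential variable of the clause lies to its right, so Lemma~\ref{lem:red} does not apply directly. It would be interesting to know whether the simulation in~\cite{Che25} also has a line-by-line proof.

\end{document}
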